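\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\def\Prob{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathcal{F}}
\def\eps{\varepsilon}

\begin{document}

\title{Colouring nearly independent random subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bukh asked whether deleting a random half of the edges of a $k$-chromatic graph always leaves chromatic number $\Omega(k/\log k)$ in expectation. We show that this fails exponentially once a very slight dependence between the edges is allowed. There are $k$-chromatic graphs with a random subgraph that is always $O(\log k)$-colourable, although its edges are $t$-wise independent for a prescribed $t$, and no configuration on $m$ edges is more than $(1+\eps)^m$ times as likely as under full independence. If the random subgraph must also be distributed like its complement, then the least possible expected chromatic number is $\sqrt k+O(\log k)$, so the product-colouring bound is asymptotically exact. We also find, for every $p<1$, a $k$-chromatic graph $G$ and two coupled copies of $G_p$ whose intersection is always $O(\log k)$-colourable. We do not settle the question for fully independent edges.
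\end{abstract}
\maketitle

\section{Introduction}
Given a graph $G$ and $p\in(0,1)$, we write $G_p$ for the spanning subgraph in which the edges of $G$ are retained independently, each with probability $p$. This paper is about how much of the chromatic number of an arbitrary graph survives random deletions of this kind. Interest in the subject came partly from the question of Erd\H{o}s and Hajnal about subgraphs of large girth and large chromatic number. That question was recently answered in the negative by Kohlmeyer and Kruer (see~\cite{NW}). The central problem about $G_p$ itself, popularised by Bukh and studied by Bukh, Krivelevich and Narayanan~\cite{BKN}, is the following.

\begin{problem}\label{p:bukh}
Does every graph $G$ with $\chi(G)=k$ satisfy $\EE[\chi(G_{1/2})]=\Omega(k/\log k)$?
\end{problem}

Complete graphs attain this order of magnitude, by a theorem of Bollob\'as~\cite{Bol}. The general lower bounds in the literature come from two arguments. The first is a union bound over sets of vertices that might become independent. In this way, Alon, Krivelevich and Sudakov~\cite{AKS} obtained the bound $\Omega(k/\log n)$ for graphs on $n$ vertices, and Mohar and Wu~\cite{MW} solved the analogue of Problem~\ref{p:bukh} for the fractional chromatic number. The second is complementation. Writing $G-H$ for the complement in $G$ of a spanning subgraph $H$, we have $\chi(H)\chi(G-H)\ge k$, and hence
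\begin{equation}\label{e:sqrt}
\EE[\chi(H)]\ge\sqrt k\qquad\text{whenever $H$ and $G-H$ have the same distribution.}
\end{equation}
Lower-tail estimates, and results for special classes of graphs, may be found in~\cite{BDLRT,BKN,Shi}.

We shall determine asymptotically how far these two arguments can go, even when they are combined with each other and with moment computations of any fixed order. Let $t\in\NN$ and $\eps>0$. Call a random subset $R$ of a finite set $E$ \emph{$(p,t,\eps)$-random} if, for all $T'\subset T\subset E$, we have
\begin{align}
\Prob(R\cap T=T')&\le(1+\eps)^{|T|}\,p^{|T'|}(1-p)^{|T\setminus T'|},\quad\text{and}\label{e:dense}\\
\Prob(R\cap T=T')&=p^{|T'|}(1-p)^{|T\setminus T'|}\quad\text{if }|T|\le t.\label{e:twise}
\end{align}
A \emph{$(p,t,\eps)$-random subgraph} of $G$ is a spanning subgraph whose edge set is a $(p,t,\eps)$-random subset of $E(G)$.

The substantial condition here is~\eqref{e:dense}, which applies to sets of every size. Condition~\eqref{e:twise} alone says little about colouring, since a uniformly random cut of a graph of girth greater than $t$ satisfies it with $p=1/2$. In contrast, when $\eps$ is small, \eqref{e:dense} makes it exponentially unlikely that a given set of edges is deleted, and this is what the union bounds require. For example, the argument of~\cite{AKS} still gives chromatic number $\Omega(k/\log n)$, so that complete graphs lose at most a logarithmic factor. Our main result says that other graphs can lose almost everything.

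\begin{theorem}\label{t:main}
For all integers $k\ge2$ and $t\ge1$, all $p\in(0,1)$ and all $\eps>0$, there is a graph $G$ with $\chi(G)=k$ and a $(p,t,\eps)$-random subgraph $H$ of $G$ such that, with probability one,
\[\chi(H)\le3\lceil\log_2k\rceil+2.\]
\end{theorem}

The bound does not depend on $p$, $t$ or $\eps$, so these may be arbitrary functions of $k$. If we also impose the symmetry used in~\eqref{e:sqrt}, then the lower bound of $\sqrt k$ returns. Our second result shows that it is then sharp up to an additive logarithmic term.

\begin{theorem}\label{t:sym}
For all integers $k\ge2$ and $t\ge1$ and all $\eps>0$, there is a graph $G$ with $\chi(G)=k$ and a $(1/2,t,\eps)$-random subgraph $H$ of $G$ such that $H$ and $G-H$ have the same distribution and, with probability one,
\[\chi(H)\le\lceil\sqrt k\,\rceil+3\lceil\log_2k\rceil+1.\]
\end{theorem}

Consequently, a proof that $\EE[\chi(G_{1/2})]\ge1.01\sqrt k$ for all large $k$ would have to use more about $G_{1/2}$ than its symmetry and the properties~\eqref{e:dense} and~\eqref{e:twise}.

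Our last result mentions only the usual random subgraph $G_p$. It says that two rounds of deletions, each of which is on its own an ordinary percolation at an arbitrarily small deletion rate, can together reduce the chromatic number exponentially.

\begin{theorem}\label{t:two}
For every integer $k\ge2$ and every $p\in(0,1)$, there is a graph $G$ with $\chi(G)=k$ and a pair $(G',G'')$ of random subgraphs, each distributed exactly as $G_p$, such that, with probability one,
\[\chi(G'\cap G'')\le3\lceil\log_2k\rceil+2.\]
\end{theorem}

We stress that $G'$ and $G''$ are not independent, and that none of these theorems answers Problem~\ref{p:bukh}. What they refute is its counterpart for fractional expectation thresholds, in the sense of~\cite{FKNP}. Indeed, consider the increasing family of edge sets whose removal makes $G$ colourable with $3\lceil\log_2k\rceil+2$ colours. By Theorem~\ref{t:main}, this family can support a $q$-spread measure with $q$ as small as we please. On the other hand, for large $k$ it has no two disjoint members, so its threshold is at least $1/2$.

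The rest of the paper is arranged as follows. Section~\ref{s:prelim} contains three lemmas. In Section~\ref{s:chrom}, we construct our graphs and find their chromatic number. We describe the random subgraphs and prove the three theorems in Section~\ref{s:random}, and we close with some questions in Section~\ref{s:conc}.

\section{Preliminaries}\label{s:prelim}
All graphs and probability spaces in this paper are finite. The \emph{$p$-random subset} of a set contains each element independently with probability $p$. The \emph{support} of a random set is the family of values that it takes with positive probability. A random set $M$ is \emph{$q$-spread} if $\Prob(T\subset M)\le q^{|T|}$ for every set $T$. A non-empty family of subsets of a non-empty set $U$ is \emph{$r$-wise intersecting} if every collection of at most $r$ of its members has a common element.

We first need random sets that look independent and yet always intersect. The pattern behind the next lemma, in which one block is full and every other block is non-empty, is familiar from examples of spread intersecting families related to the sunflower problem; see~\cite{LSZ}. We iterate this pattern, with weights chosen to preserve $t$-wise independence.

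\begin{lemma}\label{l:intersect}
For all integers $r\ge0$ and $t\ge1$, all $\pi\in(0,1]$ and all $\eps>0$, there is a non-empty finite set $U$ and a $(\pi,t,\eps)$-random subset $R$ of $U$ such that $\Prob(R=U)>0$ and the support of $R$ is $r$-wise intersecting.
\end{lemma}
\begin{proof}
We use induction on $r$. When $r=0$, take the $\pi$-random subset of a singleton. For $r\ge1$, define $\eta>0$ by $(1+\eta)^2=1+\eps$, and let $U'$ and $R'$ be given by the lemma with parameters $r-1$, $t$, $\pi$ and $\eta$. Choose $s\in\NN$ so large that
\[\alpha=\Prob(R'\ne U')^s\le\min\{\eta/2,1/3\}.\]
Let $U$ be the union of $(t+1)s$ disjoint copies of $U'$, which we call \emph{blocks}, arranged in $t+1$ groups of $s$ blocks. Let $\nu$ be the distribution on subsets of $U$ obtained by placing an independent copy of $R'$ in each block. Call a block \emph{full} if all of its elements are chosen. For $1\le i\le t+1$, set
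\[
\psi_i=\begin{cases}1&\text{if no block of the $i$th group is full,}\\-\alpha/(1-\alpha)&\text{otherwise.}\end{cases}
\]
Under $\nu$, these variables are independent and have mean zero. Therefore $g=1-\psi_1\cdots\psi_{t+1}$ has mean one, and it satisfies $0\le g\le1+\alpha/(1-\alpha)\le1+\eta$. Let $R$ have density $g$ with respect to $\nu$.

By induction and the independence of the blocks, $\nu$ is $(\pi,t,\eta)$-random. A set $T$ of at most $t$ elements misses some group, say the $i$th. As $\psi_i$ has mean zero, $R\cap T$ has the same distribution as it has under $\nu$, which gives~\eqref{e:twise}. For any non-empty $T$, the factor lost in~\eqref{e:dense} is at most $(1+\eta)^{|T|+1}\le(1+\eps)^{|T|}$. Also, $g(U)\ge1/2$, so $\Prob(R=U)>0$.

Finally, $g$ vanishes when no block is full. Given $r$ sets in the support of $R$, choose a block that is full in the first of them. The other $r-1$ sets have a common element in this block by induction, and this element lies in all $r$ sets.
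\end{proof}

Next, we need a theorem of Dinur, Mossel and Regev~\cite{DMR}. For a function $f\colon\ZZ_3^C\to[0,1]$ with Fourier coefficients $\hat f(\xi)$, a coordinate $c\in C$ and $D\in\NN$, put
\[\operatorname{Inf}_c^{\le D}(f)=\sum_{\xi\,:\,\xi_c\ne0,\ |\operatorname{supp}\xi|\le D}|\hat f(\xi)|^2.\]
Their theorem on symmetric Markov operators, applied to the simple random walk on a triangle, reads as follows. For every $\delta>0$, there are $D\in\NN$ and $\tau>0$, not depending on $C$, with this property: if $A,B\subset\ZZ_3^C$ have density at least $\delta$, and every $z\in A$ agrees with every $z'\in B$ in some coordinate, then some $c\in C$ satisfies both $\operatorname{Inf}_c^{\le D}(1_A)\ge\tau$ and $\operatorname{Inf}_c^{\le D}(1_B)\ge\tau$. We use it in the form below.

\begin{lemma}\label{l:influence}
For every $\delta>0$, there is an $\ell=\ell(\delta)\in\NN$ such that, for every finite set $C$, we can assign to each $A\subset\ZZ_3^C$ of density at least $\delta$ a set $I(A)\subset C$ with the following properties.
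\begin{enumerate}[(a)]
\item $|I(A)|\le\ell$.
\item If membership of $A$ does not depend on the coordinate $c$, then $c\notin I(A)$.
\item If $I(A)\cap I(B)=\emptyset$, then some $z\in A$ and $z'\in B$ differ in every coordinate.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $I(A)=\{c:\operatorname{Inf}_c^{\le D}(1_A)\ge\tau\}$. These influences sum to at most $D$ by Parseval's identity, so (a) holds with $\ell=\lceil D/\tau\rceil$. A coordinate as in (b) has influence zero, and (c) is the contrapositive of the theorem just quoted.
\end{proof}

The last lemma, needed only for Theorem~\ref{t:two}, is a coupling form of Li's recent solution~\cite{Li} of the fractional version of Talagrand's discrete convexity problem. The kernel method used to prove it is due to Li, and we include the argument for completeness.

\begin{lemma}\label{l:li}
Let $q\in(0,1)$, and let $M$ be a $q$-spread random subset of a finite set $E$. Then there is a coupling $(W,W')$ of two $q$-random subsets of $E$ such that $W\cup W'$ always contains a member of the support of $M$.
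\end{lemma}
\begin{proof}
Call a pair $(W,W')$ \emph{good} if $W\cup W'$ contains a member of the support of $M$. Let $\mathcal A$ and $\mathcal B$ be families, of probabilities $a$ and $b$ under the $q$-random distribution, such that $\mathcal A\times\mathcal B$ contains no good pair. By the weighted form of Hall's theorem, it is enough to show that $a+b\le1$.

The functions $\varphi_T(W)=\prod_{e\in T}(1_{e\in W}-q)/\sqrt{q(1-q)}$, for $T\subset E$, form an orthonormal basis for this distribution. Let $a_T$ and $b_T$ be the coefficients of $1_{\mathcal A}$ and $1_{\mathcal B}$ in this basis, and put $\theta=(1-q)/q$. The product
\[\prod_{e\in S}\bigl(1-\theta\,\varphi_{\{e\}}(W)\varphi_{\{e\}}(W')\bigr)\]
vanishes unless $S\subset W\cup W'$. Multiplying it by $1_{\mathcal A}(W)1_{\mathcal B}(W')$ and averaging over independent $q$-random sets $W$ and $W'$, we find that $\sum_{T\subset S}(-\theta)^{|T|}a_Tb_T=0$ for every $S$ in the support of $M$. We now average over $S=M$. Since $q\theta\le1$, the Cauchy--Schwarz inequality gives
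\[ab\le\sum_{T\ne\emptyset}(q\theta)^{|T|}|a_Tb_T|\le\sqrt{a(1-a)b(1-b)}.\]
It follows that $ab\le(1-a)(1-b)$, that is, $a+b\le1$.
\end{proof}

\section{Chromatic number}\label{s:chrom}
Fix $h\in\NN$, and set
\[N=2^h,\qquad\ell=\ell(1/N),\qquad r=N^2\ell,\]
where $\ell(\cdot)$ comes from Lemma~\ref{l:influence}. We use the alphabet
\[\Sigma=\bigl(\{0,\dots,h-1\}\times\ZZ_3\bigr)\cup\{\circ\},\]
which has $3h+1$ letters. For $0\le n<N$, let $\FF_n$ be an $r$-wise intersecting family of subsets of a finite set $U_n$, where the sets $U_n$ are disjoint. Put
\[\Omega_n=\FF_0\times\dots\times\FF_{n-1}\qquad\text{and}\qquad\Omega=\Omega_N,\]
so that $\Omega_0$ is a single point. For $\omega=(\omega_0,\dots,\omega_{N-1})\in\Omega$, we write $\omega|n$ for its initial segment in $\Omega_n$.

We define a graph $\Gamma$ whose vertices are divided into \emph{levels} $V_0,\dots,V_{N-1}$ as follows.
\begin{enumerate}
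\item The level $V_n$ consists of all pairs $(x,u)$, where $x\colon\Omega_n\to\Sigma$ is a function and $u\in U_n$.
\item Given $\omega\in\Omega$, the \emph{letter} of $(x,u)\in V_n$ at $\omega$ is $x(\omega|n)$. This vertex is \emph{blank} at $\omega$ if $u\in\omega_n$.
\item Each level is an independent set. Two vertices in different levels are adjacent unless there is some $\omega\in\Omega$ at which they have the same letter and neither is blank.
\end{enumerate}
Let $X_\omega$ be the set of vertices that are blank at $\omega$. The letters at $\omega$ properly colour all the other vertices, so
\begin{equation}\label{e:blank}
\chi\bigl(\Gamma[V(\Gamma)\setminus X_\omega]\bigr)\le3h+1\qquad\text{for every }\omega\in\Omega.
\end{equation}
The whole graph, however, needs a separate colour for each level.

\begin{proposition}\label{p:chrom}
We have $\chi(\Gamma)=2^h$.
\end{proposition}

Here is the idea of the proof. Since $\FF_n$ is highly intersecting, every function on $\Omega_n$ has a colour that persists when we blank it out over any few members of $\FF_n$. We visit the levels in order, and at each level we record the most likely persistent colour of a suitable random function. This function is made of nested layers, one for each non-zero binary digit of $n$, and each layer has three letters of its own. Whenever a coordinate has a large influence on the recorded colour, all later functions pass over it to their next layer. This lets us choose functions at any two levels that agree only in a few places, and those places can be blanked out. The $2^h$ recorded colours must therefore be distinct.

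\begin{proof}[Proof of Proposition~\ref{p:chrom}]
The levels give a proper colouring with $N$ colours. Suppose, for a contradiction, that we are given a proper colouring of $\Gamma$ with fewer than $N$ colours.

\begin{claim}\label{c:robust}
For every $0\le n<N$ and every $x\colon\Omega_n\to\Sigma$, there is a colour $\gamma(n,x)$ with the following property. For every collection of at most $N\ell$ members of $\FF_n$, there is some $u\in U_n$ belonging to all of them such that $(x,u)$ has colour $\gamma(n,x)$.
\end{claim}
\begin{proof}
Otherwise, choose for each colour a collection on which it fails. These collections contain at most $N^2\ell=r$ sets in total, so some $u\in U_n$ belongs to all of these sets. The colour of $(x,u)$ then does not fail on its collection, a contradiction.
\end{proof}

We need some notation for binary expansions. For $1\le\lambda<N$, let $v(\lambda)\in\{0,\dots,h-1\}$ be the exponent of the largest power of $2$ dividing $\lambda$. If $n=2^{i_1}+\dots+2^{i_s}$ with $i_1>\dots>i_s$, let
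\[L(n)=\{2^{i_1},\ 2^{i_1}+2^{i_2},\ \dots,\ 2^{i_1}+\dots+2^{i_s}\},\]
and let $L(0)=\emptyset$. Thus $v$ maps $L(n)$ bijectively onto $\{i_1,\dots,i_s\}$.

Let $C$ be the disjoint union of $\Omega_1,\dots,\Omega_{N-1}$. For $0\le n<N$, $J\subset C$ and $z\in\ZZ_3^C$, define $x_{n,J,z}\colon\Omega_n\to\Sigma$ by
\[
x_{n,J,z}(\omega|n)=\begin{cases}
\bigl(v(\lambda),z(\omega|\lambda)\bigr)&\text{if $\lambda$ is the least element of $L(n)$ with $\omega|\lambda\notin J$,}\\
\circ&\text{if $\omega|\lambda\in J$ for all $\lambda\in L(n)$.}
\end{cases}
\]
This is well defined because no element of $L(n)$ exceeds $n$. Note that $x_{n,J,z}$ does not depend on the coordinates of $z$ in $J$.

Starting with $J_0=\emptyset$, we do the following for $n=0,1,\dots,N-1$ in turn. Choose a colour $\gamma_n$ for which the set
\[A_n=\{z\in\ZZ_3^C:\gamma(n,x_{n,J_n,z})=\gamma_n\}\]
has density at least $1/N$, and put $J_{n+1}=J_n\cup I(A_n)$. By parts (a) and (b) of Lemma~\ref{l:influence}, we have $|J_n|\le N\ell$ and $I(A_n)\cap J_n=\emptyset$ for each $n$.

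There are fewer than $N$ colours, so $\gamma_m=\gamma_n$ for some $m<n$. As $I(A_m)\subset J_n$, the sets $I(A_m)$ and $I(A_n)$ are disjoint. By part (c) of Lemma~\ref{l:influence}, there are $z\in A_m$ and $z'\in A_n$ that differ in every coordinate. Write
\[x=x_{m,J_m,z}\qquad\text{and}\qquad x'=x_{n,J_n,z'}.\]
Let $i$ be the position of the most significant binary digit in which $m$ and $n$ differ. This digit is $0$ in $m$ and $1$ in $n$. Let $\lambda$ be the element of $L(n)$ with $v(\lambda)=i$. Then
\begin{enumerate}[(i)]
\item $m<\lambda\le n$,
\item no $\mu\in L(m)$ has $v(\mu)=i$, and
\item every $\mu\in L(n)$ with $\mu<\lambda$ also belongs to $L(m)$.
\end{enumerate}

\begin{claim}\label{c:agree}
If $\omega\in\Omega$ satisfies $x(\omega|m)=x'(\omega|n)$, then $\omega|\lambda\in J_n$.
\end{claim}
\begin{proof}
Suppose that $\omega|\lambda\notin J_n$. Then $x'(\omega|n)=(v(\mu),z'(\omega|\mu))$ for some $\mu\in L(n)$ with $\mu\le\lambda$. If $\mu=\lambda$, then $x$ never takes this value, by (ii). If $\mu<\lambda$, then $\mu\in L(m)$ by (iii). Since $v$ is injective on $L(m)$, the only possible value of $x(\omega|m)$ with first entry $v(\mu)$ is then $(v(\mu),z(\omega|\mu))$, and $z(\omega|\mu)\ne z'(\omega|\mu)$. In both cases, $x(\omega|m)\ne x'(\omega|n)$.
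\end{proof}

By (i), each sequence in $J_n\cap\Omega_\lambda$ has an entry indexed by $m$. These entries form a collection of at most $N\ell$ members of $\FF_m$. Since $\gamma(m,x)=\gamma_m$, Claim~\ref{c:robust} provides an element $u\in U_m$ lying in all of them such that $(x,u)$ has colour $\gamma_m$. The same claim, applied to $x'$ and the empty collection, provides a vertex $(x',u')\in V_n$ of colour $\gamma_n=\gamma_m$.

If these two vertices have the same letter at some $\omega$, then $\omega|\lambda\in J_n$ by Claim~\ref{c:agree}. Hence $u\in\omega_m$, and so $(x,u)$ is blank at $\omega$. The two vertices are therefore adjacent. As they have the same colour, we have a contradiction.
\end{proof}

\section{Random subgraphs}\label{s:random}
We now choose the families $\FF_n$ so that the edges between blank vertices can be prescribed almost without disturbing the distribution of the edges. All three theorems follow from the next statement.

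\begin{proposition}\label{p:plant}
Let $k\ge2$ and $t\ge1$ be integers, let $p\in(0,1)$ and $\eps>0$, and put $h=\lceil\log_2k\rceil$. There is a graph $G$ with $\chi(G)=k$ for which the following holds. Let $P\subset E(G)$, where $P$ is arbitrary if $p=1/2$ and empty otherwise. Then there are a $(p,t,\eps)$-random subgraph $H$ of $G$ and a random set $X\subset V(G)$ such that, with probability one,
\[\chi\bigl(G[V(G)\setminus X]\bigr)\le3h+1\qquad\text{and}\qquad E(H[X])=P\cap E(G[X]).\]
\end{proposition}
\begin{proof}
We keep the notation of Section~\ref{s:chrom}, and choose the families one at a time. Once $U_j$ and $\FF_j$ have been chosen for all $j<n$, the sets $\Omega_n$ and $V_0,\dots,V_{n-1}$ are determined, and so are the numbers
\[b_n=|\Sigma|^{|\Omega_n|}\bigl(|V_0|+\dots+|V_{n-1}|\bigr)\qquad\text{and}\qquad\pi_n=(1-p)^{b_n}.\]
By Lemma~\ref{l:intersect}, there is a set $U_n$ with a $(\pi_n,t,\eps)$-random subset $R_n$ whose support $\FF_n$ is $r$-wise intersecting. Let $\Gamma$ be the resulting graph. By Proposition~\ref{p:chrom}, we have $\chi(\Gamma)\ge k$, so $\Gamma$ has an induced subgraph $G$ with $\chi(G)=k$.

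Take $R_0,\dots,R_{N-1}$ to be independent, and put
\[\omega=(R_0,\dots,R_{N-1}),\qquad R=R_0\cup\dots\cup R_{N-1},\qquad X=X_\omega\cap V(G).\]
The first conclusion now follows from~\eqref{e:blank}.

Let $K$ be the set of all pairs of vertices of $\Gamma$ lying in different levels, so that $E(G)\subset K$. For $u\in U_n$, the \emph{bundle} $B_u$ consists of the pairs in $K$ whose member in the higher level has the form $(x,u)$. The bundles partition $K$, and $|B_u|=b_n$. Write $\pi_u=\pi_n$ for $u\in U_n$. By our assumption on $P$, the $p$-random subset of $B_u$ equals $P\cap B_u$ with probability exactly $\pi_u$.

Given $\omega$, we define a random set $Q\subset K$ independently on each bundle. If $u\in R$, then we set $Q\cap B_u=P\cap B_u$. If $u\notin R$, then $Q\cap B_u$ is the $p$-random subset of $B_u$ conditioned to differ from $P\cap B_u$. (The second case never arises for $u\in U_0$, as $\pi_0=1$.)

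We claim that $Q$ is $(p,t,\eps)$-random. Let $T\subset K$, and let $S$ be the set of those $u$ for which $B_u$ meets $T$, so that $|S|\le|T|$. Fix a subset $Y$ of $B=\bigcup_{u\in S}B_u$, and let $S'=\{u\in S:Y\cap B_u=P\cap B_u\}$. The definition of $Q$ gives
\[
\frac{\Prob(Q\cap B=Y)}{p^{|Y|}(1-p)^{|B\setminus Y|}}=\frac{\Prob(R\cap S=S')}{\prod_{u\in S'}\pi_u\prod_{u\in S\setminus S'}(1-\pi_u)}.
\]
The sets $R_n$ are independent, and each is $(\pi_n,t,\eps)$-random. Hence the right-hand side is at most $(1+\eps)^{|S|}\le(1+\eps)^{|T|}$, and it equals $1$ if $|T|\le t$. Summing over all $Y$ with a given intersection with $T$ proves the claim.

Let $H$ be the spanning subgraph of $G$ with edge set $Q\cap E(G)$, which is also $(p,t,\eps)$-random. If both ends of an edge of $G$ are blank at $\omega$, then the edge lies in a bundle $B_u$ with $u\in R$. It therefore belongs to $H$ if and only if it belongs to $P$, which is the second conclusion.
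\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Proposition~\ref{p:plant} with $P=\emptyset$. Then $X$ is an independent set in $H$, and so $\chi(H)\le3h+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sym}]
Let $G$ be given by Proposition~\ref{p:plant} with $p=1/2$, and put $s=\lceil\sqrt k\,\rceil$. Fix a proper colouring $(c_1,c_2)\colon V(G)\to[s]\times[s]$. Let $P$ be the set of edges of $G$ whose ends receive different values under $c_1$, and let $H_0$ and $X$ be the random subgraph and the random set given by the proposition.

Every edge of $H_0[X]$ lies in $P$, so $c_1$ properly colours $H_0[X]$. No edge of $(G-H_0)[X]$ lies in $P$, so $c_2$ properly colours $(G-H_0)[X]$. Thus both $H_0$ and $G-H_0$ have chromatic number at most $s+3h+1$. Both are $(1/2,t,\eps)$-random, and this property is preserved by taking mixtures of distributions. We may therefore let $H$ be either $H_0$ or $G-H_0$, according to an independent toss of a fair coin.
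\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Put $q=1-p$. By Theorem~\ref{t:main}, there is a graph $G$ with $\chi(G)=k$ and a $(1-q/2,1,1)$-random subgraph $H$ that is always $(3\lceil\log_2k\rceil+2)$-colourable. Let $M=E(G)\setminus E(H)$. By~\eqref{e:dense}, we have $\Prob(T\subset M)\le2^{|T|}(q/2)^{|T|}$ for all $T\subset E(G)$, so $M$ is $q$-spread.

Take $(W,W')$ from Lemma~\ref{l:li}, and obtain $G'$ and $G''$ from $G$ by deleting $W$ and $W'$ respectively. Each of these graphs is distributed as $G_p$. Their intersection is always contained in a possible value of $H$, and the result follows.
\end{proof}

\section{Conclusion}\label{s:conc}
We end with two questions raised by these results.

First, we do not know whether the logarithm in Theorems~\ref{t:main} and~\ref{t:two} is necessary. Our construction spends three letters on each doubling of the chromatic number. Can the bound in these theorems be replaced by an absolute constant?

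Second, does Theorem~\ref{t:sym} hold for $G_{1/2}$ itself, perhaps with the weaker bound $O(\sqrt k)$? Dependence enters our construction through Lemma~\ref{l:intersect}, and it cannot be removed from that lemma. Indeed, when $\pi\le1/2$, two $\pi$-random sets can be coupled to be disjoint, so a $\pi$-random set contains a member of a given $2$-wise intersecting family with probability at most $1/2$. An example for fully independent edges would therefore need a different way of producing blank vertices.

\begin{thebibliography}{99}
\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov, \emph{Subgraphs with a large cochromatic number}, J. Graph Theory \textbf{25} (1997), 295--297.
\bibitem{BDLRT} R. Berkowitz, P. Devlin, C. Lee, H. Reichard and D. Townley, \emph{Expected chromatic number of random subgraphs}, arXiv:1811.02018.
\bibitem{Bol} B. Bollob\'as, \emph{The chromatic number of random graphs}, Combinatorica \textbf{8} (1988), 49--55.
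\bibitem{BKN} B. Bukh, M. Krivelevich and B. Narayanan, \emph{Colouring random subgraphs}, arXiv:2312.08340.
\bibitem{DMR} I. Dinur, E. Mossel and O. Regev, \emph{Conditional hardness for approximate coloring}, SIAM J. Comput. \textbf{39} (2009), 843--873.
\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. \textbf{194} (2021), 475--495.
\bibitem{Li} C. Li, \emph{On $p$-spread measures}, arXiv:2609.08967.
\bibitem{LSZ} S. Lovett, N. Solomon and J. Zhang, \emph{From DNF compression to sunflower theorems via regularity}, Proceedings of the 34th Computational Complexity Conference, 2019.
\bibitem{MW} B. Mohar and H. Wu, \emph{Fractional chromatic number of a random subgraph}, arXiv:1807.06285.
\bibitem{NW} T. Nguyen and B. Walczak, \emph{On the solution to the Erd\H{o}s--Hajnal problem on high-girth high-chromatic subgraphs}, arXiv:2609.40192.
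\bibitem{Shi} I. Shinkar, \emph{On coloring random subgraphs of a fixed graph}, arXiv:1612.04319.
\end{thebibliography}

\end{document}
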